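\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{A parity argument for the generic spherical unitary dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciubotaru has shown that the reflection representation and its symmetric
square detect unitarity of generic spherical modules for a graded affine
Hecke algebra with equal parameters, and that the unitary parameters fill
Yu's \(2^k\) alcoves. We give a short proof that can be checked by hand.
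A cell that passes the two tests shares a wall with the Weyl chamber, and
its unitarity follows by induction on the rank. In simply-laced type this
wall is found from the signs of two determinants, with no case distinction.
We then identify the unitary alcoves with the weights of a minuscule
representation, which gives their number.
\end{abstract}

\maketitle

\section*{Introduction}

Let \(R\) be a reduced crystallographic root system spanning \(V\), with
Weyl group \(W\) and longest element \(w_0\). Let \(\mathbb H(R)\) be its
graded affine Hecke algebra with parameters \(1\). For a generic dominant
\(\nu\in V\), the spherical module of \(\mathbb H(R)\) is Hermitian when
\(w_0\nu=-\nu\). Its invariant form is then given by one symmetric operator
\(A_E(\nu)\) for each \(W\)-module \(E\).

Put \(R_0=\{\beta\in R:w_0\beta=-\beta\}\). This subsystem spans the
Hermitian locus, and equals \(R\) when \(w_0=-1\). Write \(k(R)\) for the
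matching number of the Dynkin graph of the short coroots, that is, of the
long roots. We give a new proof of the main theorem of \cite{Ci} and of its
refinement in types \(B\) and \(C\).

\medskip

\noindent\textbf{Theorem A (detection and classification).}
\emph{For a generic dominant Hermitian parameter \(\nu\), the following are
equivalent.
\begin{enumerate}
\item The spherical module with parameter \(\nu\) is unitary.
\item \(A_E(\nu)\) is positive definite for \(E=V\) and for each
irreducible constituent \(E\) of \(\Sym^2V\).
\item \(\nu\) lies in a Yu cell of \(R_0\).
\end{enumerate}
The Yu cells of \(R_0\) are affine alcoves, and there are \(2^{k(R_0)}\)
of them.}

\medskip

\noindent\textbf{Theorem B (types \(B\) and \(C\)).}
\emph{If \(R=B_n\) or \(C_n\), then in \emph{(2)} one may replace
\(\Sym^2V\) by \(\mathsf U_n=\{\sum c_ie_i^2:\sum c_i=0\}\).}

\medskip

When \(w_0\neq-1\), cells and alcoves are taken in the Hermitian locus, as
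in \cite{Ci}. The exponent must also be computed there; see
Remark~\ref{rem:exponent}.

The unitary parameters were first determined type by type
\cite{BM,Ba,CiF4,BC1,BC2}. The proof of Theorem A in \cite{Ci} computes the
signatures on \(V\) and \(\Sym^2V\) and uses Yu's two-wall theorem to reduce
to ``locked'' root ideals. It excludes these by a classification and a long
summation in type \(D\), a cofactor argument in types \(B\) and \(C\), and
exhaustive computations in \(E_8\) and \(F_4\). The alcove property and the
number of cells are taken from a note of Yu. The second proof in \cite{Ci}
uses all \(W\)-types, so it does not give (2).

Our proof uses none of these steps. We show that a cell satisfying (2) has
a wall \(\alpha^\perp\), with \(\alpha\) a simple root. On that wall the
forms are those of \(R\cap\alpha^\perp\), so induction on the rank gives
(1). To find the wall in simply-laced type, we extract from (2) a
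homomorphism \(f:\mathbb ZR\to\mathbb Z/2\) that is odd on every root
bounding the cell. Among the simple roots on which \(f\) is odd, the one
with the least value at \(\nu\) gives the wall (Lemma~\ref{lem:parity}).
Each of the types \(B,C,F_4,G_2\) takes one more paragraph, and the count of
alcoves uses one small table.

Several ingredients have precedents. The plan of moving to a chamber wall
and inducing is that of Barbasch and Ciubotaru \cite[\S3]{BC2}, who allow
arbitrary \(W\)-types. Lemma~\ref{lem:wall}(a) is the local sign in
Cri\c san's formula \cite[Theorem 2.2]{Ci}. Lemma~\ref{lem:wall}(b) is a
version of the one-wall lemma \cite[Lemma 4.2]{Ci}, proved here by direct
factorization and extended to double bonds. Two-wall moves and labelled
alcove diagrams are due to Yu, whose note we know only through \cite{Ci}.
Lattice points were used to encode cells by Cellini and Papi \cite{CP}, and
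chamber walls of cells were studied by Panyushev \cite{Pa}. The parity lemma
and the minuscule description of the alcoves appear to be new.

Section~\ref{sec:prelim} recalls the intertwiners.
Sections~\ref{sec:wall} and \ref{sec:chamber} prove the equivalence of (1)
and (2). Sections~\ref{sec:yu} and \ref{sec:exhaustion} classify the unitary
cells, and Section~\ref{sec:consequences} deduces the two theorems.

\section{Intertwiners, cells, and Levi subsystems}\label{sec:prelim}

Let \(n=\dim V\), write \(\gamma(\nu)=(\gamma,\nu)\), and fix a chamber
\(C\) with positive roots \(R^+\) and simple roots \(\Delta\). Put
\(R_\beta=R\cap\beta^\perp\). We use Bourbaki's numbering, and all
\(W\)-modules are real and orthogonal. Call \(\nu\) \emph{admissible} if
\(\gamma(\nu)\ne1\) for all \(\gamma\in R\), and \emph{generic} if it is
also regular.

For admissible \(\nu\), put
\[
 r_\gamma=\frac{\gamma(\nu)+s_\gamma}{\gamma(\nu)+1}\in\mathbb R[W].
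\]
This operator is symmetric, and \(r_\gamma r_{-\gamma}=1\). It is the
identity on the fixed space of \(s_\gamma\). On the \((-1)\)-eigenspace it
is the scalar \((\gamma(\nu)-1)/(\gamma(\nu)+1)\), which is negative exactly
when \(|\gamma(\nu)|<1\).

Given a gallery from a chamber \(C'\) to a chamber \(C''\), take a factor
\(r_\gamma\) for each crossing from \(\gamma>0\) to \(\gamma<0\), and
multiply from right to left. By the braid relations for intertwiners
\cite[Lemma 1.6]{BM}, the product \(r(C'',C')\) does not depend on the
gallery. Set
\[
 \cB(\nu)=r(-C,C),\qquad A(\nu)=w_0\,\cB(\nu).
\]
Thus \(A(\nu)\) is the normalized long intertwiner \cite[(1.2)]{Ci}, with
the simple reflections collected on the left, and \(A(0)=1\). A subscript
\(E\) denotes the action on a module \(E\).

We use the standard criterion (\cite{BM}; see also \cite[\S2]{BC2}): for
generic dominant \(\nu\) with \(w_0\nu=-\nu\), the spherical module is
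unitary if and only if \(A_E(\nu)>0\) for all \(E\). Accordingly, call an
admissible \(\nu\) with \(w_0\nu=-\nu\) \emph{unitary} if \(A_E(\nu)>0\) for
all \(E\), and \emph{test-positive} if this holds for \(E=V\) and
\(E=\Sym^2V\).

Transposition gives \(r(C'',C')^t=r(-C',-C'')\). Hence \(\cB\) is symmetric,
and
\[
 r(-C',C')=r(C,C')^t\,\cB\,r(C,C').                         \tag{1.1}
\]
So the signature of \(\cB_E\) may be computed from any chamber.

\begin{lemma}[passage to a Levi subsystem]\label{lem:levi}
Let \(\nu\in L\) be admissible, where either
\begin{enumerate}
\item[(a)] \(L\) is the \((-1)\)-eigenspace of \(w_0\), or
\item[(b)] \(w_0=-1\) and \(L=\alpha^\perp\) with \(\alpha\in\Delta\).
\end{enumerate}
Then \(R\cap L\) spans \(L\), and its longest element acts on \(L\) by
\(-1\). The parameter \(\nu\) is unitary for \(R\) if and only if it is
unitary for \(R\cap L\). If it is test-positive for \(R\), it is
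test-positive for \(R\cap L\).
\end{lemma}

\begin{proof}
Let \(w=w_0\) in case (a) and \(w=w_0s_\alpha\) in case (b). This involution
is \(-1\) on \(L\) and fixes \(L^\perp\) pointwise. It therefore lies in
\(W(R\cap L)\), which proves the first assertion.

In both cases \(A(\nu)=w\,r(wC,C)\); in case (b) this holds because
\(r_{-\alpha}=s_\alpha\). From \(w\nu=-\nu\) we get
\(wr_\gamma w=r_{-w\gamma}\). So, for every chamber \(C'\),
\[
 w\,r(wC',C')=r(C,C')^t\,A(\nu)\,r(C,C').
\]
Choose \(C'\) with a generic point of \(L^\perp\) in its closure. A minimal
gallery from \(C'\) to \(wC'\) crosses exactly the hyperplanes of
\(R\cap L\), so the left side is the long intertwiner of \(R\cap L\). The
lemma follows, because every \(W(R\cap L)\)-type occurs in some
\(W\)-module, \(L\subset V\), and \(\Sym^2L\subset\Sym^2V\).
\end{proof}

A \emph{cell} is a connected component \(U\) of the set of generic points of
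\(C\). The signatures of \(\cB\) are constant on \(U\), and are the same at
admissible points of \(\overline U\). For \(\nu\in U\) put
\[
 I=I(U)=\{\beta\in R^+:\beta(\nu)>1\},\qquad \Theta=R^+\setminus I.
\]
By Shi's theorem \cite[Theorem 1.4]{Shi}, the map \(U\mapsto I(U)\) is a
bijection from cells to upper ideals of the root poset. The empty ideal
gives the fundamental alcove \(U_0\).

A \emph{boundary root} is a minimal element of \(I\) or a maximal element of
\(\Theta\). Moving a boundary root \(\beta\) from one set to the other gives
a second cell. A segment joining the two cells contains a point
\(\nu\in C\cap\overline U\) at which \(\beta\) is the only root with value
\(1\). We call such a point a \emph{wall point} for \(\beta\).

\begin{lemma}[simple roots]\label{lem:simple}
For any \(R\), if \(\cB_V\) is negative definite on \(U\), then
\(\Delta\subset\Theta\) and \(|\Theta|\equiv n\pmod2\).
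\end{lemma}

\begin{proof}
The sign of \(\det\cB_V\) is \((-1)^{|\Theta|}\), which gives the
congruence. Suppose \(\alpha\in\Delta\cap I\), and let \(\omega\) be its
fundamental coweight. Every positive root involving \(\alpha\) is in \(I\),
so the ray \(\nu+t\omega\), \(t\geq0\), stays in \(U\). As \(t\to\infty\),
the factors of these roots tend to \(1\). All other factors fix \(\omega\).
Hence \((\cB\omega,\omega)\to(\omega,\omega)>0\), a contradiction.
\end{proof}

Until Section~\ref{sec:consequences} we assume \(w_0=-1\). Test-positivity
then says that \(\cB\) is negative definite on \(V\) and positive definite
on \(\Sym^2V\).

\section{The form at a wall}\label{sec:wall}

Let \(R\ne G_2\) be irreducible. For \(\beta\in R\) and
\(\gamma\in R_\beta\), put \(m_\gamma=1\) if the roots in the plane of
\(\beta,\gamma\) form \(A_1\times A_1\). Otherwise they form \(B_2\); put
\(m_\gamma=-1\) if \(\beta\) is long and \(m_\gamma=0\) if \(\beta\) is
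short.

\begin{lemma}[wall conditions]\label{lem:wall}
Let \(\beta\) be a boundary root of a test-positive cell \(U\), with wall
point \(\nu\).
\begin{enumerate}
\item[(a)] The height of \(\beta\) is even if \(\beta\in I\), and odd if
\(\beta\in\Theta\).
\item[(b)] The operator \(\cD_\beta=\prod_\gamma r_\gamma^{m_\gamma}\) is
negative definite on \(\beta^\perp\). The product is taken along a suitable
minimal gallery between two opposite chambers of \(R_\beta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(P\) run over the planes that contain \(\beta\) and are spanned by
roots. Choose a generic \(y\in\beta^\perp\), and a generic path in
\(\beta^\perp\) from \(y\) to \(-y\) that crosses each \(P^\perp\) once. Let
\(C'\) be the chamber of \(y+\varepsilon\beta\), for small
\(\varepsilon>0\). Go from \(C'\) to \(-C'\) by crossing \(\beta^\perp\) and
then following the path translated by \(-\varepsilon\beta\). This gives
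\[
 r(-C',C')=Tr_\beta,\qquad T=\prod_PT_P,\qquad
 T_P=r_{\gamma_l}\cdots r_{\gamma_2},
\]
where \(\beta=\gamma_1,\gamma_2,\dots,\gamma_l\) are the roots in \(P\) that
are positive on \(C'\), in angular order.

Decompose a module as \(E=E^+\oplus E^-\) under \(s_\beta\). At \(\nu\),
each \(T_P\) is invertible and \(r_\beta\) is the projection onto \(E^+\).
The braid relation \(T_Pr_\beta=r_\beta T_P^t\) shows that \(T_P\) preserves
\(E^+\). Hence the compressions to \(E^-\cong E/E^+\) are invertible and
satisfy \(\overline T=\prod_P\overline T_P\). At a point \(\nu'\in U\), and
for \(u,u'\in E^-\),
\[
 (Tr_\beta u,u')=\frac{\beta(\nu')-1}{\beta(\nu')+1}\,(Tu,u').
\]
Put \(\sigma=1\) if \(\beta\in I\) and \(\sigma=-1\) otherwise, and let
\(\nu'\to\nu\). Using (1.1), we find that \(\overline T\) is symmetric and
that
\[
 \text{if \(\cB_E\) is definite on \(U\), then \(\sigma\overline T\) is
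 definite of the same sign.}                                 \tag{2.1}
\]

We compute \(\overline T_P\). On \(V^-=\mathbb R\beta\) it is a scalar
\(c_P\). Identify \((\Sym^2V)^-\) with \(\beta^\perp\) by
\(\beta u\leftrightarrow u\). There \(\overline T_P\) acts by \(c_P\) on
\(P^\perp\), and by a scalar \(d_P\) on the line \(P\cap\beta^\perp\). The
values are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
P&\gamma_1,\dots,\gamma_l&x&c_P&d_P\\ \hline
A_1\times A_1&\beta,\ \gamma&\gamma(\nu)&1&\frac{x-1}{x+1}\\
A_2&\beta,\ \beta+\mu,\ \mu&\mu(\nu)&\frac x{x+1}&\frac x{x+1}\\
B_2&e_1-e_2,\ e_1,\ e_1+e_2,\ e_2&e_2(\nu)&
       \frac{x^2}{(x+1)^2}&\frac x{x+1}\\
B_2&e_2,\ e_1+e_2,\ e_1,\ e_1-e_2&e_1(\nu)&
       \frac{x-1}{x+1}&\frac{x-1}{x+1}
\end{array}                                                  \tag{2.2}
\]
The first row is immediate. In the other three rows, the pair
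\((r_{\gamma_2}\beta,\,r_{\gamma_l}\beta)\) is respectively
\[
 \Bigl(\tfrac{(x+1)\beta-\mu}{x+2},\tfrac{(x+1)\beta+\mu}{x+1}\Bigr),\quad
 \Bigl(\tfrac{(x+1)\beta-\gamma_3}{x+2},\tfrac{x\beta+\gamma_3}{x+1}\Bigr),
 \quad
 \Bigl(\tfrac{(x+1)\beta-\gamma_3}{x+2},\tfrac{(x-1)\beta+\gamma_3}{x}\Bigr).
\]
To obtain \(c_P(\beta,\beta)\), take the inner product of the pair, after
applying \(r_{\gamma_3}\) to one member in the \(B_2\) rows. For \(A_2\) we
have \(\Sym^2P\cong\mathbf1\oplus P\), so \(d_P=c_P\). For \(B_2\), the
vector \(\beta\gamma_3\) is fixed by \(s_{\gamma_2},s_{\gamma_4}\) and
negated by \(s_{\gamma_3}\), which gives \(d_P\).

By (2.2), \(\overline T\) equals \(c=\prod_Pc_P\) for \(V\), and
\(c\,\cD_\beta\) for \(\Sym^2V\). So (2.1) gives \(\sigma c<0\), and then
(b).

In every row of (2.2), \(c_P<0\) exactly when the height \(\hgt_P\beta\) of
\(\beta\) in \(R^+\cap P\) is even. Grouping the terms of
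\(2\hgt\beta=\sum_{\gamma\in R^+}\langle\beta,\gamma^\vee\rangle\) by planes
gives \(\hgt\beta-1=\sum_P(\hgt_P\beta-1)\). Thus \(c<0\) exactly when
\(\hgt\beta\) is even, and (a) follows.
\end{proof}

\section{The parity lemma and the chamber wall}\label{sec:chamber}

\begin{lemma}[parity lemma]\label{lem:parity}
Let \(R\) be simply laced and let \(U\) be a cell with
\(\Delta\subset\Theta\). Suppose that a homomorphism
\(f:\mathbb ZR\to\mathbb Z/2\) equals \(1\) on every boundary root. Then
\(s_\alpha I=I\) for some \(\alpha\in\Delta\).
\end{lemma}

\begin{proof}
Fix \(\nu\in U\). Since \(f\neq0\), some simple root has \(f(\alpha)=1\).
Choose such an \(\alpha\) with \(\alpha(\nu)\) least.

If \(s_\alpha I\ne I\), there is \(\mu\in I\) with \(\mu-\alpha\in\Theta\).
Take \(\beta\le\mu\) minimal in \(I\) and \(\beta'\ge\mu-\alpha\) maximal in
\(\Theta\). Then
\[
 \alpha=(\beta-\beta')+\eta,\qquad
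 \eta=(\mu-\beta)+\bigl(\beta'-(\mu-\alpha)\bigr),
\]
and \(\eta\) is a possibly empty sum of simple roots. Since
\(\beta(\nu)>1>\beta'(\nu)\), each of these simple roots is smaller than
\(\alpha\) at \(\nu\). By the choice of \(\alpha\), we get \(f(\eta)=0\).
Hence \(f(\alpha)=f(\beta)-f(\beta')=0\), a contradiction.
\end{proof}

\begin{proposition}[existence of a chamber wall]\label{prop:chamber}
If \(R\) is irreducible and \(U\) is test-positive, then \(s_\alpha I=I\)
for some \(\alpha\in\Delta\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:simple}, \(\Delta\subset\Theta\) and
\(|\Theta|\equiv n\pmod 2\). We may assume \(I\neq\varnothing\).

\smallskip\noindent\emph{Simply-laced types.}
Let all roots have squared length \(2\), and put
\(\lambda=\sum_{\mu\in\Theta}\mu\). For a boundary root \(\beta\), the sign
of \(\det\cD_\beta\) is \((-1)^{|\Theta\cap R_\beta|}\). So
Lemma~\ref{lem:wall}(b) gives \(|\Theta\cap R_\beta|\equiv n-1\), and
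\(|\Theta\setminus R_\beta|\) is odd. Each root of
\(\Theta\setminus R_\beta\) contributes \(\pm1\) to \((\lambda,\beta)\),
except that \(\beta\) itself would contribute \(2\). Thus
\((\lambda,\beta)\) is odd if \(\beta\in I\) and even if
\(\beta\in\Theta\). By Lemma~\ref{lem:wall}(a), the homomorphism
\[
 f(\gamma)=\hgt\gamma+(\lambda,\gamma)\pmod 2
\]
equals \(1\) on every boundary root. Apply Lemma~\ref{lem:parity}.

\smallskip\noindent\emph{Type \(C_n\).}
Suppose \(\beta=e_i\pm e_j\) is a boundary root. The roots
\(\pm\gamma=\pm(e_i\mp e_j)\) form a component of \(R_\beta\), and
\(m_\gamma=0\). So \(\cD_\beta\gamma=\gamma\), contrary to
Lemma~\ref{lem:wall}(b). The roots \(2e_i\) have odd height, so they are not
minimal in \(I\) either. Hence \(I=\varnothing\).

\smallskip\noindent\emph{Type \(B_n\).}
Suppose \(\beta=e_i-e_j\) is a boundary root. As before,
\(\gamma=e_i+e_j\) is an eigenvector of \(\cD_\beta\). Its eigenvalue is
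positive because \(\gamma(\nu)>\beta(\nu)=1\), a contradiction.

The roots \(e_i-e_j\) form a lower set, so they all lie in \(\Theta\), and
\(e_1-e_n\) is not maximal there. Therefore \(e_1\in\Theta\), and \(I\)
consists of roots \(e_i+e_j\) with \(i<j\). Let \(e_p+e_q\), \(p<q\), be the
minimal root of \(I\) with \(p\) largest. Its height \(2n+2-p-q\) is even,
so \(q\geq p+2\). Every \(e_i+e_j\in I\) has \(i\le p\), and \(I\) contains
\(e_i+e_{p+1}\) and \(e_i+e_{p+2}\) for all \(i\le p\). Take
\(\alpha=e_{p+1}-e_{p+2}\).

\smallskip\noindent\emph{Type \(F_4\).}
In simple-root coordinates, the positive roots of even height are
\[
 0110,\ 0011,\ 0121;\qquad 1111,\ 1122;\qquad
 1100<1120<1221<1232<1342.
\]
Suppose a root \(\beta\) of the first group is minimal in \(I\). It is
short, so \(\cD_\beta\) is the operator \(\cB\) of the system \(A_3\) of
long roots in \(\beta^\perp\). By (1.1) and Lemma~\ref{lem:simple} for this
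system, \(\beta^\perp\) is spanned by long roots in \(\Theta\). But every
positive long root involving \(\alpha_4\) is at least \(0122>\beta\), and so
lies in \(I\). Thus \(\beta\) is orthogonal to
\(\alpha_1,\alpha_2,\alpha_3\). This forces \(\beta=1232\), a contradiction.

Neither \(\alpha_2\) nor \(\alpha_3\) can be subtracted from a root of the
second group to give a root. The third group is a chain, so it contains at
most one minimal root of \(I\), and only one of \(\alpha_2,\alpha_3\) can be
subtracted from each of its members. So there is
\(\alpha\in\{\alpha_2,\alpha_3\}\) such that
\(\beta-\alpha\notin R\cup\{0\}\) for every minimal \(\beta\in I\).

This implies \(s_\alpha I=I\), by a criterion of Panyushev and R\"ohrle (see
\cite[Theorem 2.1]{Pa}). Indeed, in the simple Lie algebra with root system
\(R\), the space \(\bigoplus_{\mu\in I}\mathfrak g_\mu\) is generated under
the Borel subalgebra by vectors killed by \(\mathfrak g_{-\alpha}\). By the
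Poincar\'e--Birkhoff--Witt theorem it is stable under
\(\mathfrak g_{-\alpha}\).

\smallskip\noindent\emph{Type \(G_2\).}
The four nonsimple positive roots form a chain, and \(|I|\) is even. If
\(|I|=2\), take \(\alpha=\alpha_2\). It remains to exclude
\(\Theta=\Delta\).

Let \(E\) be the two-dimensional constituent of \(\Sym^2V\), and consider
the half-line \(\alpha_1(\nu)=1\), \(\alpha_2(\nu)=x>0\). There
\(\cB=Tr_{\alpha_1}=r_{\alpha_1}T^t\), where \(T\) is the product of the
other five factors. So \(T\) and \(\cB\) act on the \(s_{\alpha_1}\)-fixed
line of \(E\) by the same scalar \(v(x)\). Both \(v\) and the other
eigenvalue of \(T_E\) are rational functions with no pole for \(x>0\). Their
product is
\[
 \det T_E=\prod_{\gamma\in R^+\setminus\{\alpha_1\}}
          \frac{\gamma(\nu)-1}{\gamma(\nu)+1},
\]
whose only positive zero is a simple zero at \(x=1\). At \(x=1\), the two
reduced words for \(w_0\) show that \(\cB_E\) kills the \((-1)\)-eigenlines
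of both simple reflections. These lines are distinct, so \(v(1)=0\). Since
\(v(x)\to1\) as \(x\to\infty\), we get \(v(x)<0\) for \(0<x<1\). These
points lie in the closure of the cell with \(\Theta=\Delta\), so that cell
is not test-positive.
\end{proof}

\begin{theorem}[detection]\label{thm:detection}
Every test-positive cell is unitary. If \(R\) is irreducible, such a cell
has a wall \(\alpha^\perp\) with \(\alpha\in\Delta\).
\end{theorem}

\begin{proof}
We use induction on the rank, rank zero being trivial. For reducible \(R\),
the intertwiner is the tensor product of those of the components, and
test-positivity passes to each component. So let \(R\) be irreducible.

Take \(\nu\in U\) and \(\alpha\) as in Proposition~\ref{prop:chamber}, and
put \(\bar\nu=(\nu+s_\alpha\nu)/2\). Both \(I\) and
\(\Theta\setminus\{\alpha\}\) are \(s_\alpha\)-stable. So at \(\bar\nu\) the
roots of the first set exceed \(1\), and those of the second lie in
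\((0,1)\). Hence \(\bar\nu\) is an admissible point of \(\overline U\), it
is generic for \(R_\alpha\), and \(\alpha^\perp\) is a wall of \(U\).

By Lemma~\ref{lem:levi}(b), \(\bar\nu\) is test-positive for \(R_\alpha\).
By induction it is unitary for \(R_\alpha\), and by the same lemma it is
unitary for \(R\). Therefore \(U\) is unitary.
\end{proof}

\section{Yu cells as a minuscule orbit}\label{sec:yu}

\begin{definition}
Let \(U,U',U''\) be cells with \(I(U')=I(U)\sqcup\{p\}\) and
\(I(U'')=I(U')\sqcup\{p'\}\), where
\(\langle p,p'^\vee\rangle=\langle p',p^\vee\rangle=1\). In type \(G_2\)
we require \(p,p'\) to be long. The passage from \(U\) to \(U''\) is an
\emph{inverse Yu move}. The \emph{Yu cells} are the cells obtained from
\(U_0\) by such moves, and their ideals are the \emph{Yu ideals}.
\end{definition}

The condition in \(G_2\) is implicit in \cite{Ci}. A short pair would lead
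to the cell with \(\Theta=\Delta\), which is treated there as locked and
nonunitary.

Yu cells of a product are products of Yu cells, and \(A_1\) has the single
Yu cell \(U_0\). So let \(R\) be irreducible of rank at least two. Its
extended Dynkin diagram is a tree, in which the node \(0\) is a leaf. Let
\(\theta\) be the highest root and \(\alpha_0=-\theta\). The affine simple
roots are the functions \(a_0=1-\theta\) and \(a_i=\alpha_i\) for \(i>0\).

To an alcove \(wU_0\), with \(w\) in the affine Weyl group, attach the point
\(z=w^{-1}(0)\) of the coroot lattice. This point determines the \(W\)-orbit
of the alcove; let \(U_z\) be the dominant alcove in that orbit. The
\(i\)-th wall of \(wU_0\) is the zero set of \(a_i\circ w^{-1}\). Give it
the \emph{label} \(x_i=a_i(z)\), the value of this function at the origin.
Crossing the wall replaces \(z\) by \(z-x_i\alpha_i^\vee\). A wall with
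label \(0\) has the form \(\gamma=0\), and one with label \(\pm1\) has the
form \(\gamma=1\), with \(\gamma\in R\). Hence \(U_z\) is a cell if all its
labels lie in \(\{0,\pm1\}\).

For a bond \(e=ij\) put \(b_e=a_i+a_j\). If the bond is simple, \(b_e\) is
an affine root; let \(t_e\) be its reflection. Suppose in addition that
\((x_i,x_j)=(\pm1,0)\). We call the passage from \(wU_0\) to
\(ws_is_jU_0\) a \emph{pivot}. It replaces \(z\) by \(t_ez\).

Geometrically, write the wall \(j\) as \(\alpha^\perp\). The pivot turns
about the face common to the walls \(i\) and \(j\), and crosses two
hyperplanes \(p=1\) and \(p'=1\) with \(p-p'=\pm\alpha\). The first and last
alcoves have adjacent facets in \(\alpha^\perp\). If both are cells and
\(x_i=1\), the pivot is an inverse Yu move.

Let \(\cE\) be the set of simple bonds between long nodes listed in (4.1).
Let \(Z\) be the orbit of \(0\) under the group generated by the \(t_e\),
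\(e\in\cE\). In the second row, \(k=\lfloor(n-1)/2\rfloor\).
\[
\begin{array}{c|l|c|c|c}
R&\quad\cE&\text{type of }\cE&\text{representation}&|Z|\\ \hline
C_n&\varnothing&\varnothing&\text{trivial}&1\\
B_n,\ D_n\ (n\ge3)&02,\,12,\,34,\,56,\dots,(2k-1,2k)&D_{k+1}&
   \text{half-spin}&2^k\\
E_7&01,\,34,\,56,\,24,\,13,\,45,\,67&A_7&\text{standard}&8\\
E_8&08,\,67,\,45,\,13,\,24,\,56,\,34,\,78&D_8&\text{vector}&16\\
F_4&01&A_1&\text{standard}&2\\
G_2&02&A_1&\text{standard}&2
\end{array}                                                  \tag{4.1}
\]

Here is how to read the last three columns. Let \(e\in\cE\) and let \(e'\)
be another bond. The linear parts of \(b_e\) and \(b_{e'}\) are orthogonal
unless \(e,e'\) are disjoint and joined by a bond. In that case, if
\(e'\in\cE\), their Cartan integer is \(-1\). This gives the type of
\(\cE\). In \(E_7\) and \(E_8\) the bonds are listed along the resulting
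diagram. The fork ends are \(34,78\) in \(E_8\), and \(02,12\) in \(B_n\)
and \(D_n\).

The numbers \(b_e(z)\), \(e\in\cE\), determine \(z\in Z\), and they
transform as the coordinates of a weight in the basis of fundamental
weights. At \(z=0\) they are \((1,0,\dots,0)\). So \(Z\) is the set of
weights of the stated minuscule representation.

\begin{lemma}[labels]\label{lem:labels}
Let \(z\in Z\).
\begin{enumerate}
\item[(a)] If \(e\notin\cE\) and \(b_e(z)\ne0\), then \(e\) is a double
bond, it meets no bond of \(\cE\), and its short end has label \(0\). In
particular, \(Z\) is stable under all pivots.
\item[(b)] \(x_i\in\{0,\epsilon_i\}\) for all \(i\), where
\(\epsilon_i=(-1)^{\operatorname{dist}(0,i)}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set aside the double bond of \(B_{2m}\), the double bond of \(F_4\), and
the bond \(01\) of \(C_n\). The short end of each is adjacent to no node
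occurring in \(\cE\), so its label is always \(0\). Every other bond outside
\(\cE\) avoids the node \(0\) and is orthogonal to all of \(\cE\). Its
function \(b_e\) therefore vanishes on \(Z\).

(b) We first claim that if \(e\in\cE\) and \(b_e(z)=\sigma=\pm1\), then
\(b_{e'}(z)\neq\sigma\) for every other bond \(e'\) meeting \(e\). For
\(e'\notin\cE\) this follows from (a). A weight of the standard
representation of \(A_7\) never has two equal nonzero coordinates. For the
vector representation of \(D_8\) this happens only at the fork ends
\(34,78\), which do not meet. In \(B_n\) and \(D_n\), the only bonds of
\(\cE\) that meet are the fork ends, and a half-spin weight vanishes on one
of them. This proves the claim.

Put \(y_i=x_i-\epsilon_i/2\), so that \(b_{ij}(z)=y_i+y_j\). We must show
that every \(y_i\) is \(\pm\frac12\). This holds at \(z=0\). Suppose it
holds at \(z\), and let \(e=ij\in\cE\) have \(b_e(z)=\sigma\ne0\). Then
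\(\sigma=\pm1\) and \(y_i=y_j=\sigma/2\). By the claim, \(y_l=-\sigma/2\)
for every other neighbour \(l\) of \(i\) or \(j\). The reflection \(t_e\)
subtracts \(\sigma\) from \(y_i\) and \(y_j\), adds \(\sigma\) to these
\(y_l\), and fixes the rest. So the property holds at \(t_ez\).
\end{proof}

\begin{proposition}[the Yu cells]\label{prop:yu}
The Yu cells are the alcoves \(U_z\), \(z\in Z\). Each is reached from
\(U_0\) by pivots and is unitary, and there are \(2^{k(R)}\) of them.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:labels}(b), each \(U_z\) is a cell, and each step
\(z\mapsto t_ez\) with \(b_e(z)=1\) is a pivot and an inverse Yu move. Every
weight of a minuscule representation is reached from the highest weight by
such steps. So the \(U_z\) are Yu cells.

Conversely, consider an inverse Yu move from \(U_z\). The hyperplane \(p=1\)
is a wall \(i\) with label \(1\). The root \(p\) is long: short nodes have
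label \(0\) in \(C_n\) and \(F_4\), and no move uses short roots in \(B_n\)
or \(G_2\). The neighbours of \(i\) have labels \(0\) or \(-1\), which
become \(1\) or \(0\) when the wall is crossed. So the next alcove is the
whole cell \(U'\). The hyperplane \(p'=1\) is a wall \(j\) of \(U'\) with
label \(1\), joined to \(i\) by a simple bond. Hence \(x_j=0\) and the move
is a pivot. By Lemma~\ref{lem:labels}(a) it stays in \(Z\).

In a pivot, neither \(p\) nor \(p'\) is orthogonal to \(\alpha\). So the two
facets in \(\alpha^\perp\) lie in the same cell of \(R_\alpha\), and by
Lemma~\ref{lem:levi}(b) the pivot preserves unitarity. The cell \(U_0\) is
unitary because \(A(0)=1\).

Finally, the long roots in the six rows of (4.1) form \(A_1^n\), \(D_n\),
\(E_7\), \(E_8\), \(D_4\), \(A_2\). The matching numbers are \(0\),
\(\lfloor(n-1)/2\rfloor\), \(3\), \(4\), \(1\), \(1\). Thus
\(|Z|=2^{k(R)}\).
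\end{proof}

\section{Exhaustion}\label{sec:exhaustion}

\begin{proposition}\label{prop:exhaustion}
Every unitary cell is a Yu cell.
\end{proposition}

\begin{proof}
We use induction on the rank. Rank one is covered by
Lemma~\ref{lem:simple}, so let \(R\) be irreducible of rank at least two. By
Theorem~\ref{thm:detection}, a unitary cell \(U\) has a wall
\(\alpha^\perp\).

The hyperplane \(\alpha^\perp\) is tiled by facets of alcoves. The two
alcoves on a tile are exchanged by \(s_\alpha\), so they have the same point
\(z\). Call the tile \emph{good} if \(z\in Z\). A tile in \(\overline U\)
lies in a unitary cell of \(R_\alpha\) by Lemma~\ref{lem:levi}(b), and hence
in a Yu cell of \(R_\alpha\) by induction. If that tile is good, then
\(U=U_z\) with \(z\in Z\). So it suffices to show that all tiles in Yu cells
of \(R_\alpha\) are good. The tiles at the origin have \(z=0\), and
Proposition~\ref{prop:yu} applies to the components of \(R_\alpha\). We
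therefore need only the following two statements.

\smallskip\noindent\emph{If one tile in a cell of \(R_\alpha\) is good, all
are.} Let a good tile and a second tile meet along a face \(G\) of
codimension two in \(V\), interior to the cell. In an alcove on the good
tile, \(G\) is cut out by the wall \(\alpha^\perp\), say with node \(j\),
and by another wall \(i\). Thus \(x_j=0\).

If \(x_i=0\), all alcoves around \(G\) are \(W\)-conjugate. If \(x_i\ne0\)
and \(ij\) is a simple bond, a pivot leads to the second tile. In both cases
the second tile is good.

Otherwise the wall \(i\) is \(p=1\) for a root \(p\). By
Lemma~\ref{lem:labels}(a), either \(p\perp\alpha\), or \(ij\) is a double
bond with \(\alpha\) short. So one of \(p\), \(p\pm\alpha\) is a root of
\(R_\alpha\), and it equals \(1\) on \(G\). This is impossible in the
interior of a cell of \(R_\alpha\).

\smallskip\noindent\emph{If a pivot of \(R_\alpha\) leads from a cell with
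good tiles to a second cell, the second contains a good tile.} Let the pivot
turn about the face \(\alpha'=0\), \(p=p'=1\), and let \(\xi\) be a generic
point of that face. A root of \(R\) with an integer value at \(\xi\) lies in
the span of \(\alpha,\alpha',p\). The roots in this span form
\(A_1\times A_2\). Indeed, none of \(A_3,B_3,C_3\) has a root orthogonal to
an \(A_2\), and an irreducible system of rank at least three contains no
\(G_2\).

So the only affine root hyperplanes of \(R\) through \(\xi\) are
\(\alpha=0\), \(\alpha'=0\), \(p=1\) and \(p'=1\). The tiles of the two
cells at \(\xi\) are therefore facets of alcoves related by a pivot of
\(R\). By Lemma~\ref{lem:labels}(a), the second tile is good.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem A]
Let \(R\) now be arbitrary. Clearly (1) implies (2). By
Lemma~\ref{lem:levi}(a), the longest element of \(R_0\) is \(-1\), unitarity
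for \(R\) is the same as unitarity for \(R_0\), and (2) implies
test-positivity for \(R_0\). So (2) implies (1) by
Theorem~\ref{thm:detection}. Propositions~\ref{prop:yu} and
\ref{prop:exhaustion}, applied to the components of \(R_0\), show that (1)
is equivalent to (3) and that Yu cells are alcoves. They also give the
count, since matching numbers add over components.
\end{proof}

\begin{proof}[Proof of Theorem B]
In types \(B\) and \(C\), the proof of Proposition~\ref{prop:chamber} used
\(\Sym^2V\) only through the inequality \((\cD_\beta\gamma,\gamma)<0\) for
\(\{\beta,\gamma\}=\{e_i-e_j,e_i+e_j\}\). Since
\(\beta\gamma=e_i^2-e_j^2\), this follows from (2.1) for
\(E=\mathsf U_n\). In type \(B_n\), the system \(R_\alpha\) is \(B_{n-1}\)
or \(A_1\times B_{n-2}\), and the restriction of \(\mathsf U_n\) contains
\(\mathsf U_{n-1}\) or \(\mathsf U_{n-2}\) respectively. The same holds in
type \(C_n\). A component of rank one needs only \(V\). So the induction in
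Theorem~\ref{thm:detection} goes through.
\end{proof}

\begin{remark}\label{rem:exponent}
For \(R=A_n\), \(D_{2m+1}\), \(E_6\), the system \(R_0\) is
\(A_1^{\lceil n/2\rceil}\), \(D_{2m}\), \(D_4\), so there are \(1\),
\(2^{m-1}\), \(2\) alcoves. In these types \(k(R_0)\) cannot be replaced by
the number \(k(R)\) tabulated in \cite[(1.11)]{Ci}. For example,
\(k(A_2)=1\). But the Hermitian locus of \(A_2\) is a line, and its generic
dominant unitary set is the single interval \(0<\theta(\nu)<1\).
\end{remark}

\begin{remark}
The field independence in \cite[Corollary C]{Ci} is deduced there from
Theorems A and B by the Barbasch--Moy transfer and petite \(K\)-types. That
deduction is unchanged, and we do not repeat it.
\end{remark}

\end{document}
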